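# The exact price of fairness in random kidney exchange with chains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The price of fairness in kidney exchange is the fraction of transplants lost by giving strict priority to highly sensitized patients. We study it in the blood-type random graph of Ashlagi and Roth [1].

**Previous results.** Under the standard assumptions (SA) stated in Section 2:

- Dickerson, Procaccia and Sandholm [2] bounded the limiting price by 2/33 when there are no non-directed donors (NDDs).
- McElfresh and Dickerson [3] added NDDs at rate β. Their two main theorems state that the bound 2/33 remains valid, and that the price is zero for β > 1/8. Their argument evaluates a list of greedy matchings, and the completeness of that list is asserted without proof.

Both papers treat two priority classes, constant compatibility probabilities, and cycles and chains of at most three vertices. To my knowledge these are the best bounds stated for this problem. The later papers [4, 5] study other fairness criteria, and [4] still quotes 2/33 for this one.

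**New results.**

1. We determine the limiting price **exactly**, for all blood-group frequencies, all β and any number of priority tiers. The formula also holds for longer cycles and chains, and in sparse graphs. With uncapped chains it needs only compatibility probability ≫ (log n)/n.
2. Under (SA) we determine the worst case for every β. In particular, 2/33 improves to **2/(33+75β)**, which is sharp for β ≤ 4/105.
3. The threshold 1/8 of [3] is **incorrect**: at β = 1/8 the worst-case price is 1/39. The sharp threshold is **1/6**. From that point on, with high probability, fairness does not cost even one transplant.
4. If we assume only that AB is the rarest blood group, the sharp bound is **1/9** and the sharp threshold is **3/16**. Without NDDs the sharp bound is **1/14**, so outside (SA) chains can increase the price of fairness.

Blood-group counting bounds and the splitting of long cycles go back to Roth, Sönmez and Ünver [6]. Our short exchanges build on those in [1, 3, 6, 7]. Propositions 2–5 of [3] already contain the two branches of formula (6) below, on parts of the parameter space. The only substantial external result we use is the spread theorem of Frankston, Kahn, Narayanan and Park [8].

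## 2. Model and results

### The graph

The blood groups O, A, B, AB have positive frequencies

(μ_O, μ_A, μ_B, μ_AB) = (ω, a, b, c),

which sum to 1. Put s = a+b. Order the groups by O < A < AB and O < B < AB. A donor of group Y is ABO-compatible with a patient of group X if Y ≤ X.

The vertices are NDDs and patient–donor pairs. A pair has *type* X-Y if its patient has group X and its donor has group Y. Each pair also has a *tier* in {1,…,k}, with tier 1 the highest priority. A *cell* consists of all pairs of one type and tier, or of all NDDs of one group.

Let K be the digraph with an arc from each vertex to every other vertex whose patient is ABO-compatible with its donor. The compatibility graph G is a random subgraph of K.

Fix p ∈ (0,1], β ≥ 0 and 0 < h₁ < … < h_k = 1. We assume the following as n → ∞.

**(M1)** The size of each cell, divided by n, converges in probability to a positive constant, its *mass*. The exception is that there are no NDDs when β = 0.

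- Type X-Y has mass pμ_Xμ_Y if Y ≤ X, and mass μ_Xμ_Y otherwise.
- The NDDs of group Y have mass βμ_Y.
- In each type with Y ≰ X, tiers 1,…,j form a fraction h_j of the mass. In the other types the tier proportions are arbitrary.

**(M2)** Given the cells, the arcs of K appear in G independently, each with probability at least q = q(n).

This includes the usual model, in which n pairs are sampled, the internally incompatible ones enter the pool, and p is the average probability of tissue incompatibility. For k = 2 we write h = h₁. In the notation of [3], p = p̄ and h = 1−λ.

### Matchings and the price of fairness

A *matching* is a vertex-disjoint collection of cycles, each with between 2 and L pairs, and chains, each consisting of an NDD followed by at most R pairs. The setting of [3] is L = 3, R = 2. We work in either of two regimes, with L and R fixed:

**(I)** 3 ≤ L ≤ ∞, 2 ≤ R ≤ ∞, and q√n / log n → ∞.

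**(II)** β > 0, R = ∞, L is arbitrary, and qn / log n → ∞.

Let u_j count the covered pairs in tiers 1,…,j. Let OPT be the maximum of u_k. Let FAIR be the value of u_k at a matching that lexicographically maximizes (u₁,…,u_k). The *price of fairness* is (OPT−FAIR)/OPT. For k = 2 this is the strict lexicographic rule of [2, 3].

The standard assumptions of [2, 3] are

**(SA)** k = 2, h < p < 2/5, ω > a > b > c, and ω < 3a/2.

### Results

Write t⁺ = max(t,0), and let "w.h.p." mean with probability tending to 1. Define

- Q = Σ_{Y≤X} μ_Xμ_Y and E = pQ + 2ab,
- S = ω(β + p(1−ω)) and T = (1−c)(β + pc),
- ζ(h) = (min{hωc, S − hωs, T − hcs})⁺,
- z\* = max_j ζ(h_j) and z₀ = max{0, S − ωs, T − cs}.

**Theorem 1 (exact price).** In probability,

OPT/n → V := E + min{S+T, S+cs, T+ωs, ωs+cs+ωc},

(OPT−FAIR)/n → ℓ := (z\* − z₀)⁺.

Hence the price of fairness converges in probability to Π := ℓ/V. If moreover β > 0 and z\* < T − cs, then FAIR = OPT w.h.p.

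**Theorem 2 (worst case under (SA)).** Let Φ(β) be the supremum of Π under (SA), and put p_c = min{2/5, (2c/(1−c) − β/c)⁺}. Then

$$\Phi(\beta)=\max_{2/9\le c\le 1/4}\ \frac{p_c\,c(1-3c)}{p_c(1+c-5c^2)+2c^2+\beta(2-4c)}.$$

In particular:

- (a) Φ(β) ≤ 2/(33+75β), with equality for 0 ≤ β ≤ 4/105.
- (b) Φ(β) = (1−6β)/(18−66β) for 1/8 ≤ β ≤ 1/6.
- (c) Φ(β) = 0 if and only if β ≥ 1/6.

**Theorem 3 (thresholds).** Assume only that c ≤ min{ω,a,b}.

- (a) Let k = 2 and h ≤ p. Then Π = 0 if and only if β ≥ β₁ := c(s+hω)/(1−c) − pc. Below β₁, Π is strictly decreasing in β.
- (b) Π = 0 for every choice of tiers if and only if β ≥ β₂ := (1−p)c(1−ω).

In both cases, FAIR = OPT w.h.p. when β is positive and strictly above the threshold. Always β₁ < 1/6 and β₂ < 3/16, and both constants are best possible.

**Theorem 4 (worst case without (SA)).** Assume only that c ≤ min{ω,a,b}. Then Π ≤ 1/9. If β = 0 or h_{k−1} ≤ p, then Π ≤ 1/14. Both constants are best possible.

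**A counterexample to the threshold 1/8.** Take (ω,a,b,c) = (0.27, 0.26, 0.24, 0.23), p = 0.1, h = 0.09 and β = 0.13. Then (SA) holds and β > 1/8. However,

z\* = 0.005589, z₀ = 0.00281, V = 0.35092,

so Π ≈ 0.0079 > 0.

These parameters satisfy the hypotheses of none of Propositions 1–5 of [3]. In the omitted case, the chains O → O-A → A-AB exhaust the A-AB pairs before the group-O NDDs run out.

Our normalization of β is the one used in the calculations of [3], although the text of [3] describes β as the ratio of NDDs to pairs in the pool. That ratio is at least our β, so the counterexample applies under either reading. Section 7 gives the sharp threshold for that ratio too.

## 3. Reduction to a linear program

By (M1), we may condition on the cells and assume that each has size n·(its mass) + o(n).

Lexicographic optimization needs care, because a gain of o(n) in u₁ could in principle cost a constant fraction of u_k. We therefore first pass from G to K without any error.

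**Lemma 5.** In K, both regimes reduce to finite caps L ≥ 3 and R ≥ 2, without changing which sets of pairs are covered by matchings. In regime (II), each such set is covered by a matching with no cycles.

*Proof.* Consider a cycle or chain with at least nine vertices. Three of its vertices have the same donor group, and two of these three are non-adjacent. Exchange the successors of those two. If one of them ends the chain, the other becomes the new end. This splits off a cycle and leaves a shorter cycle or chain, and the resulting cycles have length at least 2. Thus L = ∞ can be replaced by L = 8. Also, any matching can be converted to one that obeys L = R = 8.

If β = 0, then R is irrelevant. Suppose β > 0 and R = ∞. Given a cycle, choose a vertex v on it and an NDD d with the same donor group as v. Insert the whole cycle directly after d in the possibly empty chain of d, starting at the successor of v and ending at v. All the new arcs lie in K. Repeating this removes all cycles. So in this case the covered sets are exactly those for L = R = 8. ∎

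We use the following theorem. A multiset ℋ of subsets of a finite set X is *κ-spread* if, for every J ⊆ X, at most a κ^(−|J|) fraction of its members contain J.

> **Spread theorem** [8, Theorem 1.6]. There is an absolute constant C such that the following holds. If ℋ is κ-spread and its members have size at most r, then a uniformly random subset of X of size (Cκ⁻¹ log r)|X| contains a member of ℋ with probability tending to 1 as r → ∞.

**Lemma 6.** W.h.p., G and K have the same OPT and the same FAIR.

*Proof.* Fix a matching D in K. In regime (II), take it to have no cycles, using Lemma 5. Let π be a uniformly random cell-preserving permutation of the vertices. Then π(D) is a matching in K with the same values u_j. We show that the arc set of π(D) is spread.

Let the cell sizes be n_i ≥ εn, where ε > 0 is constant. Let J be a set of f arcs contained in some π(D). Then J is a disjoint union of directed paths and cycles, say with v vertices and m components. We have v ≤ 2f and v−m ≥ f/2. If D has no cycles, then v−m = f.

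Choose a root in each component, taking the first vertex in the case of a path. Since D has out-degree at most 1, on the event J ⊆ π(D) the preimages of the roots determine the preimages of all v vertices.

Suppose cell i contains v_i of these vertices and m_i of the roots. The inequality N(N−1)⋯(N−t+1) ≥ (N/e)^t gives

$$\Pr[J\subseteq\pi(D)]\le\prod_i \frac{n_i^{m_i}}{(n_i/e)^{v_i}}\le e^{2f}(\varepsilon n)^{-(v-m)}.$$

So we may take κ = √(εn)/e² in regime (I), and κ = εn/e² in regime (II). In both cases qκ/log n → ∞.

By (M2), G can be coupled to contain a subgraph that keeps each arc of K independently with probability q. Given its size, this subgraph is a uniformly random set of arcs. W.h.p. it has at least a q/2 fraction of the arcs of K. The spread theorem with r = 2n now shows that G contains some π(D) w.h.p.

Apply this to a maximum matching of K and to a lexicographically optimal matching of K. Since G ⊆ K, the lemma follows. ∎

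From now on we work in K with finite caps. A *pattern* is the sequence of cells along a permitted cycle or chain. There are finitely many patterns. A *fractional matching* gives the patterns nonnegative weights that use at most the mass of each cell. Each u_j is a linear function of the weights.

The next lemma is a lexicographic form of the standard proximity argument for integer programs.

**Lemma 7.** OPT/n and FAIR/n converge to the corresponding values for fractional matchings.

*Proof.* After adding slack variables, matchings in K correspond to nonnegative integer solutions of Γξ = m_n. Here Γ is a fixed nonnegative integer matrix with no zero column, and m_n/n tends to the mass vector m.

Let ξ_n be a lexicographically optimal integer solution. The sequence ξ_n/n is bounded. Let ξ be any subsequential limit, so that ξ ≥ 0 and Γξ = m.

Suppose that ξ is not lexicographically optimal among real solutions. Subtracting it from a better solution gives a vector d and an index j with

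- Γd = 0, and d_i ≥ 0 whenever ξ_i = 0;
- u₁(d) = … = u_{j−1}(d) = 0 and u_j(d) > 0.

These conditions are homogeneous and linear with integer coefficients, so they have an integer solution d. For large n in the subsequence, ξ_n + d is nonnegative, because every coordinate with ξ_i > 0 tends to infinity in ξ_n. This contradicts the optimality of ξ_n.

The same argument with the single objective u_k handles OPT. ∎

## 4. The limits in Theorem 1

For a fractional matching, denote the covered masses as follows.

| Types | Total mass | Covered mass |
|---|---|---|
| O-A, O-B | ωs | x |
| A-AB, B-AB | cs | y |
| O-AB | ωc | z |

Call all other pairs *ordinary*. They are the ABO-compatible types together with A-B and B-A, and their total mass is E.

**Lemma 8.** Every fractional matching satisfies

x + z ≤ S and y + z ≤ T. (1)

Conversely, suppose 0 ≤ x ≤ ωs, 0 ≤ y ≤ cs and 0 ≤ z ≤ ωc satisfy (1). Then some fractional matching with L = 3 and R = 2 attains x, y, z and covers all ordinary pairs. It splits each of x and y between its two types in the ratio a:b.

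*Proof.* In any cycle or chain, each O patient is preceded by an O donor. Cancel the O-O pairs from both sides of this count. Then x+z is at most the mass of the A-O, B-O and AB-O pairs and the O-NDDs, which is S.

Likewise, each non-AB patient is preceded by a non-AB donor. Cancel the pairs in which neither member is AB. Then y+z is at most the mass of the AB-O, AB-A and AB-B pairs and the non-AB NDDs, which is T.

For the converse, call a Y-NDD or an AB-Y pair a *Y-starter*. A path consisting of a starter and at most two further pairs is always usable. It is a chain if the starter is an NDD. Otherwise it closes into a cycle, since an AB patient accepts every donor group.

The available masses are:

- r₀ = ω(β+pc) of O-starters;
- r₁ = pωs of A-O and B-O pairs;
- r₂ = s(β+pc) of A-starters and B-starters.

Note that S = r₀+r₁ and T = r₀+r₂. Put

z′ = min(z, r₀), z″ = z−z′, x′ = min(x, r₁−z″), y′ = min(y, r₂−z″).

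By (1), z″ ≤ min(r₁,r₂), and both x−x′ and y−y′ are at most r₀−z′. Put t = min(x−x′, y−y′).

Use the following structures, splitting each weight between Y = A and Y = B in the ratio a:b.

| Structure | Weight |
|---|---|
| O-starter → O-AB | z′ |
| Y-starter → Y-O → O-AB | z″ |
| Y-O ↔ O-Y | x′ |
| Y-starter → Y-AB | y′ |
| O-starter → O-Y → Y-AB | t |
| O-starter → O-Y | x−x′−t |
| O-starter → Y-AB | y−y′−t |

The three resources are used in the amounts

z′ + max(x−x′, y−y′) ≤ r₀, z″+x′ ≤ r₁, z″+y′ ≤ r₂.

Finally, match A-B with B-A in 2-cycles. Match the unused mass of each ABO-compatible type in 2-cycles within that type. ∎

Let E_j be the mass of ordinary pairs in tiers 1,…,j. By Lemma 8, a fractional matching with a given z ∈ [0, min(ωc,S,T)] satisfies

u_j ≤ U_j(z) := E_j + min(h_jωc, z) + min(h_jωs, S−z) + min(h_jcs, T−z).

These k bounds can be attained simultaneously. Take x = min(ωs, S−z) and y = min(cs, T−z), and within each type cover the tiers in order of priority. It remains to optimize over the single variable z.

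**The fair optimum.** The definition of U_j gives three facts:

- U_j is strictly increasing on [0, ζ(h_j)].
- U_j is nonincreasing to the right of ζ(h_j).
- U_j is nondecreasing as long as z ≤ min(S−h_jωs, T−h_jcs).

If z > z\*, then U_j(z) ≤ U_j(z\*) for every j.

If z < z\*, choose i with ζ(h_i) = z\*. Then U_i(z) < U_i(z\*). For j < i we have z\* ≤ min(S−h_jωs, T−h_jcs), so U_j(z) ≤ U_j(z\*).

Thus z\* is lexicographically optimal.

**The efficient optimum.** We have

U_k(z) = E + min{z+ωs+cs, S+cs, T+ωs, S+T−z} ≤ V.

Equality holds at z = ζ(1). This follows by substitution in the three cases where min(S−ωs, T−cs) is negative, lies in [0,ωc], or exceeds ωc.

Also ζ(1) ≤ min(z₀, z\*). To the right of ζ(1), the function U_k has slope 0 up to z₀ and slope −1 after z₀. Hence U_k(z\*) = V − (z\*−z₀)⁺.

Together with Lemmas 6 and 7, this proves both limits in Theorem 1. ∎

We record two facts for later use. First, if ℓ > 0, then

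V = U_k(z₀) = E + S + T − z₀. (2)

Second, put h̄ = p + β/(1−ω) and z̄ = h̄ωc. Then S = h̄(ωs+ωc). Also T ≥ h̄(cs+ωc), because c ≤ 1−ω. Consequently

ζ(h) = hωc for h ≤ h̄, and ζ(h) ≤ z̄ = S − h̄ωs for all h. (3)

## 5. Losing no transplant at all

We now prove the last assertion of Theorem 1. Suppose β > 0 and z\* < T−cs. By Lemmas 5 and 6, it suffices to find a matching in K, with L = 3 and R = 2, that maximizes every u_j simultaneously among all matchings.

Let W be the set of O-A, O-B and O-AB pairs, and let W_j be its part in tiers 1,…,j. Call a vertex a *source* if it has an O donor and is not an O-O pair. Let S_n be the number of sources.

Every cycle or chain contains at least as many sources as members of W. Call W\* ⊆ W *best* if |W\*∩W_j| = min(S_n, |W_j|) for all j. It is enough to cover a best set together with all pairs outside W.

**Step 1: an identity.** For every j,

min(h_jωc, z\*) + min(h_jωs, S−z\*) = min(S, h_jω(1−ω)). (4)

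If h_j ≤ h̄, then (3) gives h_jωc ≤ z\* ≤ S−h_jωs, and (4) follows.

If h_j > h̄, then z\* < h_jωc, and also z\* < T−h_jcs. Since z\* ≥ ζ(h_j), we must have z\* ≥ S−h_jωs. Both sides of (4) then equal S.

**Step 2: a reserve.** Put x = min(ωs, S−z\*), y = cs and z = z\*. Reserve a small fixed fraction of the NDDs of groups A, B and AB. If x+z < S, reserve the same fraction of the O-NDDs as well.

This slightly reduces r₂, and it reduces r₀ only when x+z < S. Since y+z < T, the construction in Lemma 8 still works with the unreserved vertices. Cover the tiers of each type in priority order. Multiply the weights by a suitable (1−o(1))n and round down to obtain a matching in K.

This matching misses o(n) pairs outside W. By (4), the part of W that it covers differs in o(n) vertices from some best set W\*. Delete the o(n) cycles and chains that meet W∖W\*.

The O-O pairs are matched only with each other. Rematch all of them in 2-cycles and 3-cycles.

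**Step 3: repair.** If x+z < S, cover each missing member of W\* directly from a reserved O-NDD.

If x+z = S, then every pattern of positive weight has equally many sources and members of W. Since |W\*| ≤ S_n, each missing member of W\* can be assigned its own unused source. If that source is an NDD, this is already a chain. If it is an X-O pair, precede it with a reserved X-NDD, which gives a chain with two pairs.

Every pair outside W that is still uncovered has a non-O patient. Cover it directly from a reserved NDD of that patient's group.

Only o(n) reserved NDDs are needed in total, so the reserve suffices. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### Formulas valid whenever c ≤ ω

We have (T−cs) − (S−ωs) = s[β + (1−p)(ω−c)] ≥ 0, so

z₀ = (T−cs)⁺. (5)

Let k = 2 and h ≤ p. By (3) and the inequality ζ(1) ≤ z₀,

ℓ = (hωc − z₀)⁺ = (min{hωc, hωc + cs − T})⁺. (6)

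This is nondecreasing in h, and V does not depend on h. At h = p it becomes

ℓ = (min{pωc, (1−p)cs − β(1−c)})⁺. (7)

When (7) is positive, (2) and the identity 1−Q = ω(1−ω) + cs + 2ab give

Π = ℓ/(ℓ+F), where F = p + 2ab(1−p) + β(1+ω−c). (8)

### Reduction to a = b = c

By continuity we may allow equality in the inequalities of (SA), and then take h = p. We must maximize ℓ/F as given by (7) and (8), and we may assume ℓ > 0.

First replace b and c by their average. This weakly increases c, ωc and cs = ac+bc, and it weakly decreases ab. So ℓ/F does not decrease, and we may assume b = c.

**Case ω ≤ 1/3.** Put c′ = (1−ω)/3. Then c′ ∈ [2/9, 1/4] and c′ ≥ c. Replace (a,b,c,p) by (c′,c′,c′,p′), where p′ = pc/c′ ≤ p.

The product pωc is unchanged. We have s = 3c′−c ≥ 2c′ and cs = c(3c′−c) ≤ 2c′². Hence (1−p)cs = cs − (pc)s does not decrease, and neither does ℓ.

Next, 2c = 1−ω−a ≥ 1/3 > c′, so

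ab − c′² = (c′−c)(2c−c′) ≥ 0.

Since F is nondecreasing in p and in ab, and its last term is nonincreasing in c, F does not increase.

**Case ω > 1/3.** From a ≥ 2ω/3 we get c ≤ (3−5ω)/6 < 2/9. Therefore

ωc ≤ ω(3−5ω)/6 ≤ 2/27 and cs ≤ c(2/3−c) ≤ 8/81.

Also ωc ≤ 3ac/2 and cs ≤ 2ac. With θ = min(1, 81ac/4), it follows that

ωc ≤ 2θ/27 and cs ≤ 8θ/81 ≤ 2ab.

Moreover 1−c ≥ 7/9 and 1+ω−c ≥ 10/9.

Let ℓ′ and F′ be the values at the frequencies (1/3, 2/9, 2/9, 2/9), with the same p and β. The inequalities above give ℓ ≤ θℓ′ and F ≥ θF′. So ℓ/F ≤ ℓ′/F′.

### The formula for Φ

We may now assume a = b = c ∈ [2/9, 1/4] and ω = 1−3c. All these points satisfy the weak form of (SA).

The two terms in (7) are equal at p = 2c/(1−c) − β/c. The ratio ℓ/F increases in p up to this value and is nonincreasing afterwards. So p_c is optimal, and substituting it in (8) gives the stated formula for Φ.

The maximum of 2c²/(1−c) on [2/9, 1/4] is 1/6. So some p_c is positive exactly when β < 1/6. This proves (c).

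### Proof of (a)

On [2/9, 1/4] we have ωc ≤ 2/27 and c/ω ≥ 2/3. We also have

2 − 4c − 15ωc = (9c−2)(5c−1) ≥ 0.

Since ℓ ≤ pωc and p ≤ 2/5,

$$\frac F\ell\ \ge\ \frac1{\omega c}+\frac{2c}{\omega}\cdot\frac{1-p}{p}+\frac{\beta(2-4c)}{p\,\omega c}\ \ge\ \frac{27}2+2+\frac{75}2\beta .$$

Thus Π ≤ 2/(33+75β). Equality holds at c = 2/9 whenever p_c = 2/5 there, that is, whenever β ≤ 4/105.

### Proof of (b)

The case β = 1/6 follows from (c). Let 1/8 ≤ β < 1/6. Put η = 1/6−β ≤ 1/24, and write c = 1/4−δ with 0 ≤ δ ≤ 1/36. Then ω = (1+12δ)/4.

The function g(c) = 2c²/(1−c) has derivative at least 64/49 > 5/4 on [2/9, 1/4]. So, when p = p_c > 0,

ℓ = pωc ≤ ω(g(c)−β) ≤ (η/4)(1+12δ)(1−30δ) ≤ (η/4)(1−18δ).

We also have

2c² + β(2−4c) = 1/8 + β − (1−4β)δ + 2δ² ≥ (1/8+β)(1−2δ),

as well as ωc ≤ (1+8δ)/16 and 1−2c² ≥ 7/8. With Λ = 4(1/8+β)/η ≥ 24, these give

$$\frac F\ell=\frac{1-2c^2}{\omega c}+\frac{2c^2+\beta(2-4c)}{\ell}\ \ge\ 14(1-8\delta)+\Lambda(1+16\delta)\ \ge\ 14+\Lambda .$$

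Equality holds at δ = 0, where p_c = 4η < 2/5. Hence

Φ(β) = 1/(15+Λ) = (1−6β)/(18−66β). ∎

## 7. Proofs of Theorems 3 and 4

Assume c ≤ min{ω,a,b}. Then (5) holds, and

c ≤ 1/4, 1−ω ≥ 3c, 2ab ≥ cs.

### Proof of Theorem 3

**(a)** We have hωc + cs − T = (1−c)(β₁−β). By (6), ℓ is nonincreasing in β and vanishes exactly when β ≥ β₁.

While ℓ > 0, (2) gives V = E + S + min(T,cs), which is strictly increasing in β. So Π is strictly decreasing there.

If β > max(0,β₁), then ζ(h) = hωc < T−cs and ζ(1) ≤ (S−ωs)⁺ < T−cs. Theorem 1 then gives FAIR = OPT w.h.p.

**(b)** Since (1−c)(1−ω) − ωc = s, we have

T − cs − z̄ = s(β−β₂)/(1−ω).

If β ≥ β₂, then z\* ≤ z̄ ≤ T−cs, so ℓ = 0. If β > β₂, the second inequality is strict, so FAIR = OPT w.h.p.

If β < β₂, then h̄ < p + (1−p)c < 1. Take k = 2 and h = h̄. Then z\* = z̄ > (T−cs)⁺, so ℓ > 0.

**The constants.** Since p > 0,

β₁ ≤ (1−p)cs/(1−c) < c(1−2c)/(1−c) ≤ 1/6, and β₂ < c(1−c) ≤ 3/16.

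Both bounds are approached as p → 0 and all four frequencies tend to 1/4. ∎

**The ratio of NDDs to pairs.** This ratio tends to β/Z, where Z = 1−(1−p)Q. Under (SA),

Z ≥ 1−Q = ωs + ωc + cs + 2ab ≥ 7cs/2.

Hence β₁/Z < (2/7)(4/3) = 8/21. In the limit just described, β₁ → 1/6 and Z → 7/16. So in this normalization the sharp threshold under (SA) is 8/21.

### Proof of Theorem 4

We may assume ℓ > 0.

**The bound 1/9.** We have Q ≥ ω and 2ab ≥ cs ≥ T−z₀. So (2) gives

V ≥ S + (pω + 2T) − 2z₀.

Now z̄ = Sc/(1−ω) ≤ S/3, and also z̄ ≤ pωc + βω/3. Therefore

pω + 2T ≥ 4pωc + 2ω(β+pc) ≥ 6z̄.

It follows that V ≥ 9z̄ − 2z₀ ≥ 9(z\*−z₀) = 9ℓ.

For sharpness, take a = b = c → 0, p = c³, β = 2c², k = 2 and h = h̄. Then T < cs, so z₀ = 0. Each of E, S and T is asymptotic to 2c², while ℓ = z̄ is asymptotic to 2c²/3. Thus Π → 1/9.

**The bound 1/14.** Suppose β = 0 or h_{k−1} ≤ p. By (3) and ζ(1) ≤ z₀, we have z\* ≤ max(pωc, z₀). So the loss is at most the value (7), and it suffices to bound (8).

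For the value (7), ℓ ≤ (1−p)cs and ℓ ≤ pωc ≤ pc(1−3c) ≤ p/12. Hence

F ≥ p + (1−p)cs ≥ 13ℓ,

which gives Π ≤ 1/14. Equality holds at ω = 1/2, a = b = c = 1/6, h = p = 2/5 and β = 0. There ℓ = 1/30 and F = 13/30. ∎

## 8. Remarks

**NDDs can raise the price at realistic blood-group frequencies.** Take (ω,a,b,c) = (0.44, 0.42, 0.10, 0.04), p = 0.2 and h = 0.22. Theorem 1 gives Π = 0 at β = 0. At β = 0.0112 it gives Π = 0.003872/0.2864 ≈ 1.35%. So the monotonicity in Theorem 3(a) can fail when h > p.

**Other fairness rules.** All our upper bounds also apply to the α-lexicographic and weighted rules of [2, 3], with unit edge weights. A strictly lexicographic optimum is feasible for the α-rule, so that rule covers at least FAIR pairs. A maximizer of u₂+γu₁ with γ ≥ 0 has u₁ no larger than the lexicographic optimum does, so it too has u₂ ≥ FAIR.
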